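# When is a generalised Dirichlet process prior consistent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hjort's generalised Dirichlet process is the stick-breaking prior whose breaks are independent with a common distribution $H$. Hjort studied its posterior when the true distribution is free of atoms. We allow an arbitrary true distribution, and determine exactly those $H$ for which the posterior is always consistent. Let $w_n$ be the weight left on the prior mean after $n$ distinct observations. When $H$ has full support, the condition is that $n(1-w_n/w_{n-1})$ is bounded and has a nonnegative lower limit. The case where the support has gaps is settled as well. All Beta and probit-normal breaks pass the test, whereas logit-normal breaks fail, as do some densities bounded away from zero and infinity. For atom-free true distributions we also find the limiting posterior of a random mean, which in general does not have the frequentist variance.

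**Key words:** *consistency, credibility intervals, Dirichlet process, regenerative compositions, speed of memory loss, stick-breaking, ties*

## 1. Introduction and summary

One attraction of the Dirichlet process of Ferguson (1973) is that its posterior recovers the distribution behind the data, whether that is discrete, continuous or a mixture. This property is easily lost when the prior is generalised. A Pitman–Yor process with positive discount is consistent at discrete distributions and typically at no others; see James (2008) and Jang, Lee and Lee (2010). The present article decides when the property survives for the generalisation due to Hjort (2000).

Let $P_0$ be an atom-free distribution on a complete separable metric space, and let $H$ be any distribution on $(0,1)$. The prior $\mathrm{GD}(H,P_0)$ is the law of
$$P=\sum_{j=1}^\infty\gamma_j\delta(\xi_j),\qquad \gamma_j=(1-B_1)\cdots(1-B_{j-1})B_j, \tag{1.1}$$
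where the breaks $B_j\sim H$ and the locations $\xi_j\sim P_0$ are all independent. The Dirichlet process has $H=\mathrm{Beta}(1,b)$. Write $S$ for the support of $H$ in $[0,1]$, and put
$$M_{i,j}=\int s^i(1-s)^j\,dH(s),\qquad w_n=\frac{(n+1)M_{1,n}}{1-M_{0,n+1}},\qquad \alpha_n=n\Bigl(1-\frac{w_n}{w_{n-1}}\Bigr). \tag{1.2}$$
Hjort showed that after $n$ distinct observations the posterior mean gives weight $w_n$ to $P_0$, and that $w_n\to0$. One may read $\alpha_n$ as the local exponent of this memory loss. It tends to $a$ when $H=\mathrm{Beta}(a,b)$.

The main large-sample result of Hjort (2000, Section 7.2) concerns consistency at an atom-free $P_{\rm true}$, so that the data have no ties. We remove this restriction. For $S=[0,1]$, the posterior turns out to be consistent at every $P_{\rm true}$ if and only if
$$0\le\liminf\alpha_n\le\limsup\alpha_n<\infty. \tag{1.3}$$
For other supports it is necessary and sufficient that $\alpha_n\to0$ and that every finite probability vector with positive entries has an entry in $S$.

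Earlier results for data with ties mostly concern priors with tractable predictive distributions or latent variable representations. De Blasi, Lijoi and Prünster (2013) treat Gibbs-type priors, Franssen and van der Vaart (2022) prove a Bernstein–von Mises theorem for the Pitman–Yor process, and Zhang and Hu (2022) study normalised random measures. Jang, Lee and Lee (2010) give a criterion for general species sampling priors, under side conditions on the predictive weights. For (1.1) these weights are ratios of sums over all orderings of the observed values, and controlling them is the main difficulty. Support properties of stick-breaking priors are well understood, see Bissiri and Ongaro (2014) and Gil-Leyva, Lijoi, Mena and Prünster (2026), but it has been known since Freedman (1963) that large support does not ensure consistency.

Section 2 describes the posterior when there are ties. The characterisation is stated in Section 3, with examples. Section 4 shows that the largest clusters can be removed from the marginal likelihood at a negligible cost. This is used in Section 5 to prove sufficiency, and necessity is proved in Section 6. Section 7 gives the posterior variance and limit distribution of a random mean, and Section 8 has some concluding remarks.

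## 2. The posterior process with ties

**2.1. Orders and moments.** Suppose the data have $k$ distinct values, called clusters, with multiplicities $n_1,\ldots,n_k$. Put
$$Z(n_1,\ldots,n_k)=\sum_{j_1,\ldots,j_k\ {\rm distinct}}\mathrm E\,\gamma_{j_1}^{n_1}\cdots\gamma_{j_k}^{n_k}.$$
The posterior draws the breaks and the labels $j_1,\ldots,j_k$ with density $\prod_i\gamma_{j_i}^{n_i}/Z$ relative to the prior times counting measure. It then sets $\xi_{j_i}$ equal to the $i$th data value and draws the other locations from $P_0$. This is the standard version of the posterior, given in Hjort (2000, Section 8) for distinct data, and it is used throughout. We write $\mathrm E_n$ and $\Pr_n$ for posterior expectation and probability.

Let $W_i$ be the mass of $P$ at the $i$th data value, and let $U=1-\sum_iW_i$. For integers $r_i>-n_i$,
$$\mathrm E_n\prod_iW_i^{r_i}=\frac{Z(n_1+r_1,\ldots,n_k+r_k)}{Z(n_1,\ldots,n_k)}. \tag{2.1}$$
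Clusters of equal size have exchangeable weights. The posterior mean $\widehat P$ consists of the masses $\mathrm E_nW_i$ at the data values and the measure $(\mathrm E_nU)P_0$.

Increasing labels put the clusters in an order $\sigma$. Let $m_1,\ldots,m_k$ be the sizes in this order, with tail sums $N_l=m_l+\cdots+m_k$ and $N_{k+1}=0$. Block $l$ consists of the break carrying the $l$th cluster and the unoccupied breaks just before it. In $\prod_i\gamma_{j_i}^{n_i}$, each unoccupied break of the block contributes $(1-B)^{N_l}$ and the occupied one contributes $B^{m_l}(1-B)^{N_l-m_l}$. Summing over the number of unoccupied breaks leads to the quantities
$$\psi(N,m)=\frac{M_{m,N-m}}{1-M_{0,N}},\qquad q(N,m)=\binom Nm\psi(N,m)\le1,$$
and to $\Pr_n(\sigma)=Q(\sigma)/Y$, where
$$Q(\sigma)=\prod_{l=1}^kq(N_l,m_l),\qquad Y=\sum_\sigma Q(\sigma)=\frac{n!}{n_1!\cdots n_k!}\,Z. \tag{2.2}$$
This product formula is known: $q$ is the decrement matrix of a regenerative composition (Gnedin and Pitman, 2005). See also James (2006) for related posterior calculations.

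Given $\sigma$ the blocks are independent. A block with $(N_l,m_l)=(N,m)$ has a geometric number of unoccupied breaks, with mean $M_{0,N}/(1-M_{0,N})$, each with law proportional to $(1-s)^N\,dH(s)$. Their expected total mass is therefore at most $M_{1,N}/M_{1,0}$. The occupied break $V_l$ is independent of them, with law proportional to $s^m(1-s)^{N-m}\,dH(s)$ and mean
$$\beta(N,m)=M_{m+1,N-m}/M_{m,N-m}.$$
Let $R_l$ be the length of stick left when block $l$ begins, and $R_{k+1}$ the length left after the last block. Then
$$\mathrm E_n(R_l^r\mid\sigma)=\prod_{i<l}\frac{\psi(N_i+r,m_i)}{\psi(N_i,m_i)}. \tag{2.3}$$

**2.2. The speed of memory loss.** By log-convexity of moment sequences, $\beta(N,m)$ is nonincreasing in $N$. Its limit is $\min S$. Write $\beta_N=\beta(N,1)$ and $v_N=q(N,1)=w_{N-1}$. Since $M_{1,N}=(1-\beta_N)M_{1,N-1}$,
$$\frac{v_{L+r}}{v_L}=\Bigl(1+\frac rL\Bigr)\frac{1-M_{0,L}}{1-M_{0,L+r}}\prod_{N=L}^{L+r-1}(1-\beta_N)\le1+\frac rL. \tag{2.4}$$
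The case $r=1$ gives $\alpha_N=N\beta_N-(1-w_N)(1-\beta_N)$. As $w_N\to0$, the sequences $\alpha_N$ and $N\beta_N-1$ have the same lower and upper limits. Both tend to infinity if $0\notin S$.

## 3. Which priors are always consistent?

**3.1. The characterisation.** Let $X_1,X_2,\ldots$ be independent from $P_{\rm true}$. The posterior is *consistent* at $P_{\rm true}$ if, almost surely, every weak neighbourhood of $P_{\rm true}$ has posterior probability tending to 1. Our positive results establish the stronger property
$$\mathrm E_n\Bigl|\int g\,dP-\int g\,dP_{\rm true}\Bigr|\to0\quad\text{a.s.} \tag{3.1}$$
for each measurable $g$ which is integrable under $P_0$ and $P_{\rm true}$ and bounded on the set of atoms of $P_{\rm true}$. This implies consistency, on taking a countable convergence-determining class of functions.

Three conditions are involved:
$$\liminf\alpha_n\ge0, \tag{3.2}$$
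$$\limsup\alpha_n<\infty, \tag{3.3}$$
$$\text{whenever }p_1,\ldots,p_K>0\text{ sum to }1,\text{ some }p_i\text{ belongs to }S. \tag{3.4}$$

**Theorem 1.** *The posterior of $\mathrm{GD}(H,P_0)$ is consistent at every $P_{\rm true}$ if and only if at least one of the following holds:*

*(a) $S=[0,1]$, and (3.2) and (3.3) are satisfied;*

*(b) $\alpha_n\to0$, and (3.4) is satisfied.*

*In both cases (3.1) holds for every $P_{\rm true}$.*

The proof also shows which true distributions call for which condition.

**Proposition.** *(i) At an atom-free $P_{\rm true}$ the posterior is consistent if and only if $0\in S$.*

*(ii) If $S=[0,1]$, it is consistent at every discrete $P_{\rm true}$, even in total variation.*

*(iii) If $S=[0,1]$, it is consistent at every $P_{\rm true}$ with finitely many atoms if and only if (3.2) holds.*

*In each case the consistency holds in the form (3.1).*

Part (i) is essentially the proposition in Hjort (2000, Section 7.2). That result is stated without a condition on $H$, but $0\in S$ is needed; see the remark in Section 7.

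**3.2. Examples.** Suppose $H$ has a density $h$ which is regularly varying at zero with index $a-1$, where $a\ge0$. Karamata's Abelian theorem gives $M_{i,n}\sim\Gamma(a+i)n^{-i-1}h(1/n)$ for $i\ge1$, so that $\alpha_n\to a$. (For the standard facts on regular variation used here and in Section 7, see Bingham, Goldie and Teugels, 1987, Chapter 1.) Hence *every $\mathrm{Beta}(a,b)$ distribution gives consistency at every $P_{\rm true}$*. So do probit-normal breaks, for which $\Phi^{-1}(B)$ is normal with some variance $c^2$ and $a=1/c^2$.

If instead $\log\{B/(1-B)\}$ is normal, then $H(0,s)$ vanishes faster than every power of $s$, and $w_n$ faster than every power of $1/n$. Thus (3.3) fails, and the posterior is inconsistent at some $P_{\rm true}$.

Next let $h$ be proportional to 50 on the intervals $[1/(4\,k!),1/(2\,k!)]$, $k\ge3$, and to 1 elsewhere. With $I_i=\int_{1/4}^{1/2}x^ie^{-x}\,dx$, dominated convergence along $N=k!$ gives
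$$N\beta_N\to\frac{2+49I_2}{1+49I_1}<1,$$
since $I_2\le I_1/2$ and $I_1>0.06$. Thus (3.2) fails, although $h$ is within constant factors of the uniform density, which gives a Dirichlet process.

Finally, let $h(s)$ be proportional to $1/\{s\log^2(e/s)\}$ on $(0,\frac12)\cup(\frac34,1)$ and zero elsewhere. Then $\alpha_n\to0$, and (3.4) holds because no numbers in $(\frac12,\frac34)$ sum to 1. This prior is always consistent in spite of the gap in $S$.

## 4. Removing the large clusters

**4.1. Two bounds for $q$.** Below, $c$ and $C$ denote positive constants which may change from line to line.

**Lemma 1.** *If $N\to\infty$ and $m/N\to x\in S$, then $\log q(N,m)=o(N)$. If $m/N$ has distance $d$ from $S$, then $q(N,m)\le e^{-2Nd^2}/M_{1,0}$.*

*Proof.* Let $J(y,s)$ be the Kullback–Leibler divergence between Bernoulli distributions. The probability $\binom Nms^m(1-s)^{N-m}$ lies between $(N+1)^{-1}e^{-NJ(m/N,s)}$ and $e^{-NJ(m/N,s)}$. The second claim follows from $J(y,s)\ge2(y-s)^2$.

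If $x\in S$, there are points $s\in S\cap(0,1)$ with $J(x,s)$ arbitrarily small, because $H$ has no mass at 0 or 1. Since $J$ is continuous on $[0,1]\times(0,1)$, integration over a small neighbourhood of such a point proves the first claim. ∎

By compactness of $S$, it follows that $q(N,m)\ge e^{-o(n)}$ uniformly over $N\le3n$ and $m/N\in S$.

**Lemma 2.** *Under (3.2) and (3.3) there is a $C$ such that, for $1\le m\le N$,*
$$C^{-m}v_N\le q(N,m)\le C^mv_N\qquad\text{and}\qquad\beta(N,m)\le Cm/N.$$

*Proof.* The sequence $N\beta_N$ is bounded away from zero and infinity, and $\beta_N\le\beta_1<1$. Hence $v_N\ge cN^{-C}$, and $M_{1,t}$ changes by a bounded factor when $t+1$ does. Also $M_{1,0}\le1-M_{0,N}\le1$.

For $m>N/2$ the upper bound follows from $q\le1$. For $m\le N/2$,
$$M_{m,N-m}\le M_{1,\lfloor(N-m)/2\rfloor}\,\sup_s s^{m-1}e^{-Ns/4}\le CM_{1,N-1}(4m/N)^{m-1},$$
and it follows from $\binom Nm\le(eN/m)^m$.

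For the lower bound, consider the law proportional to $s(1-s)^{L-1}\,dH(s)$. Its mean is $\beta_L\ge c/L$. Its second moment is at most $C/L^2$, by the upper bound for $q(L+2,3)$. The Paley–Zygmund and Markov inequalities give constants $c_0>0$ and $A\ge1$ such that this law has mass at least $c$ on $[c_0/L,A/L]$, for all $L$. Take $L=\lceil2AN/m\rceil\le3AN/m$. On that interval $s\le m/(2N)$, so $(1-s)^N\ge e^{-m}$. Therefore
$$M_{m,N-m}\ge cM_{1,L-1}(c_0/L)^{m-1}e^{-m}\ge c^mM_{1,N-1}(m/N)^{m-1},$$
and $\binom Nm\ge(N/m)^m$ gives the lower bound.

Finally, Jensen's inequality, the two bounds and $v_{N+m}\le2v_N$ yield
$$\beta(N,m)^m\le\frac{M_{2m,N-m}}{M_{m,N-m}}\le C^m\binom Nm\Big/\binom{N+m}{2m}\le(Cm/N)^m.\qquad∎$$

**4.2. The marginal likelihood.** Write
$$P_{\rm true}=\sum_ip_i\delta(z_i)+\lambda P_c,$$
with all $p_i>0$ and $P_c$ atom-free. For a given $K$, call the clusters at $z_1,\ldots,z_K$ *large*, those at other atoms *small*, and the remaining ones *free*. Free clusters are almost surely singletons. The number $u_n$ of observations in small clusters satisfies $u_n/n\to\sum_{i>K}p_i$. We argue along a sample path on which the relevant laws of large numbers hold.

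The symbol $\rho_n$ will denote any nonnegative quantity, depending on $K$ but not on the orders or shifts under consideration, with
$$\lim_{K\to\infty}\limsup_{n\to\infty}\rho_n/n=0.$$
If there are only finitely many atoms, $K$ is their number and $\rho_n=o(n)$. Let $D$ be the collection of small and free clusters, with $Y(D)=1$ if it is empty.

**Lemma 3.** *Let $\tau$ be an order of $D$, with sizes $m_l$ and tail sums $L_l$, and let $r_l$ be integers in $[0,2n]$. If (3.2) holds or $\lambda=0$, then*
$$\prod_lq(L_l+r_l,m_l)\le e^{\rho_n}Q(\tau).$$
*If $\alpha_n\to0$, the product is also at least $e^{-\rho_n}Q(\tau)$.*

*Proof.* Since $\psi(N,m)$ decreases in $N$,
$$\frac{q(L+r,m)}{q(L,m)}\le\prod_{t=L-m+1}^L(1+r/t).$$
Different clusters have disjoint ranges of $t$. The small clusters therefore contribute a factor at most $\prod_{t=1}^{u_n}(1+2n/t)=\binom{2n+u_n}{u_n}\le e^{\rho_n}$.

For the free clusters, recall that $v_{N+1}/v_N=1-\alpha_N/N$. Under (3.2), for every $\varepsilon>0$ there is thus an $L_0$ such that
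$$v_{L+r}/v_L\le(1+r/L)^\varepsilon\qquad\text{for }L\ge L_0,\ r\ge0. \tag{4.1}$$
By this and (2.4), the free clusters contribute at most $(1+2n)^{L_0}\binom{3n}n^\varepsilon$. As $\varepsilon$ is arbitrary, their contribution is at most $e^{o(n)}$.

If $\alpha_n\to0$, one has in the same way $v_{L+r}/v_L\ge(1+r/L)^{-\varepsilon}$ for $L\ge L_0$, and the same bound with a constant factor for $L<L_0$. By Lemma 2, the ratio for a small cluster is at least $C^{-2m}v_{L+r}/v_L$. The product of all ratios is then at least $c_\varepsilon C^{-2u_n}\binom{3n}n^{-\varepsilon}$. ∎

**Lemma 4.** *Suppose either that (b) holds, or that $S=[0,1]$ and at least one of (3.2) and $\lambda=0$ holds. Then*
$$|\log Y(n_1',\ldots,n_K',D)-\log Y(D)|\le\rho_n$$
*uniformly over positive integers $n_1',\ldots,n_K'$ with sum at most $2n$.*

*Proof.* An order $\sigma$ of all the clusters induces an order $\tau$ of $D$, and each $\tau$ comes from at most $(n+K)^K$ orders. Bounding the $K$ factors of the large clusters by 1, Lemma 3 gives $Q(\sigma)\le e^{\rho_n}Q(\tau)$. This proves the upper bound.

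For the lower bound it suffices to extend each $\tau$ to one $\sigma$ with $Q(\sigma)\ge e^{-\rho_n}Q(\tau)$. If $S=[0,1]$, put the large clusters first. The factors of $D$ are unchanged, and Lemma 1 covers the $K$ new ones.

Under (b), put the large clusters last. Repeated use of (3.4) arranges them so that each has $m_l/N_l\in S$, and Lemma 1 again covers their factors. The tail sums in $D$ are all shifted by $\sum_in_i'$, which is covered by the second part of Lemma 3. ∎

## 5. The conditions are sufficient

**5.1. The atoms.** Assume the hypotheses of Lemma 4. Fix an atom $z_i$, with multiplicity $n_i$ and weight $W_i$. Take $K\ge i$, $0<\eta<p_i/2$ and $r=\lceil\eta n\rceil$. By (2.1), (2.2) and Lemma 4,
$$\mathrm E_nW_i^r\le e^{\rho_n}\Bigl(\frac{n_i+r}n\Bigr)^r,\qquad \mathrm E_nW_i^{-r}\le e^{\rho_n}\Bigl(\frac n{n_i-r}\Bigr)^r.$$
Markov's inequality gives
$$\Pr\nolimits_n\{|W_i-p_i|>2\eta\}\le e^{\rho_n}\Bigl\{\Bigl(\frac{p_i+\eta}{p_i+2\eta}\Bigr)^r+\Bigl(\frac{p_i-2\eta}{p_i-\eta}\Bigr)^r\Bigr\}.$$
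For $K$ large enough the right side tends to zero. Thus $W_i\to p_i$ in posterior probability, for each $i$.

If $\lambda=0$, the $p_i$ sum to 1. Then $P\to P_{\rm true}$ in total variation and $\mathrm E_nU\to0$. Unobserved locations contribute at most $\mathrm E_nU\int|g|\,dP_0$ to (3.1), so part (ii) of the Proposition follows.

**5.2. The end of the stick.** Let $R(t)=R_l$ for the first $l$ with $N_l\le t$. Under the hypotheses of Lemma 4 we claim that
$$\limsup_n\mathrm E_nR(\eta n)\le2\eta\qquad\text{for }0<\eta<1. \tag{5.1}$$
Let $r=\lceil\eta n\rceil$, and for a given $\sigma$ let $l$ be the first index with $N_l\le\eta n$. Then
$$\prod_{i<l}\binom{N_i}{m_i}\Big/\binom{N_i+r}{m_i}=\prod_{t=N_l+1}^n\frac t{t+r}=\prod_{t=1}^r\frac{N_l+t}{n+t}\le(2r/n)^r.$$
By (2.3) and Lemma 3, with $\tau$ the order induced on $D$,
$$Q(\sigma)\,\mathrm E_n(R_l^r\mid\sigma)\le(2r/n)^r\prod_iq(N_i+rI\{i<l\},m_i)\le(2r/n)^re^{\rho_n}Q(\tau).$$
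Sum over $\sigma$, divide by $Y$ and use Lemma 4. The result is $\mathrm E_nR(\eta n)^r\le(2r/n)^re^{\rho_n}$. Jensen's inequality gives $\mathrm E_nR(\eta n)\le(2r/n)e^{\rho_n/r}$, and (5.1) follows on letting first $n$ and then $K$ grow.

In particular,
$$\mathrm E_nR(t)\to0\qquad\text{for every fixed integer }t. \tag{5.2}$$
When $P_{\rm true}$ is atom-free, (5.2) holds for every $H$, since (2.3) then telescopes to $\psi(n+1,1)/\psi(t+1,1)$.

**5.3. The continuous part.** Now let $\lambda>0$, under the conditions of Theorem 1 or of part (i) or (iii) of the Proposition. In each case $0\in S$ and (5.2) holds. Treating blocks with $N_l\le t$ and $N_l>t$ separately, we obtain
$$\mathrm E_nU\le\mathrm E_nR(t)+\sum_{N>t}\frac{M_{1,N}}{M_{1,0}}=\mathrm E_nR(t)+\frac{M_{0,t+1}}{M_{1,0}}.$$
The weight $W$ of a singleton in block $l$ is $V_l$ times an independent factor not exceeding 1. Hence $\mathrm E_n(W^2\mid\sigma)\le\beta(N_l+1,2)\,\mathrm E_n(W\mid\sigma)$, and
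$$\mathrm E_n\sum_{\rm free}W_i^2\le\mathrm E_nR(t)+\beta(t+2,2).$$
Letting $n$ and then $t$ grow shows that
$$\mathrm E_nU\to0,\qquad\mathrm E_n\sum_{\rm free}W_i^2\to0. \tag{5.3}$$

Small clusters occur only when there are infinitely many atoms, and then (3.2) and (3.3) are both in force. By Lemma 2, their expected total weight is at most $\mathrm E_nR(\eta n)+Cu_n/(\eta n)$. By (5.1), the upper limit of this can be made arbitrarily small by choosing first $\eta$ and then $K$. With Section 5.1 and (5.3), it follows that the total weight of the free clusters tends to $\lambda$ in posterior probability.

Let $g$ be bounded. Let $\bar g$ be its average over the $\ell$ free observations $x_i$, and put $a_i=g(x_i)-\bar g$. If $W$ and $W'$ are two of the free weights, exchangeability gives
$$\mathrm E_n\Bigl(\sum_{\rm free}W_ia_i\Bigr)^2=(\mathrm E_nW^2-\mathrm E_nWW')\sum_ia_i^2\le\max_ia_i^2\;\mathrm E_n\sum_{\rm free}W_i^2\to0.$$
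Since $\bar g\to\int g\,dP_c$, this proves (3.1) for bounded $g$.

For general $g$, truncate at a level $C$ exceeding its bound on the atoms. Each free weight has mean at most $1/\ell$, so the posterior mean absolute error from truncation is at most
$$\ell^{-1}\sum_{\rm free}|g(x_i)|\,I\{|g(x_i)|>C\}+\mathrm E_nU\int|g|\,dP_0.$$
The limit of this vanishes as $C\to\infty$. All positive statements of Section 3.1 are now proved.

## 6. The conditions are necessary

Consistency implies that $\widehat P\to P_{\rm true}$ weakly, almost surely. The true distributions constructed below can all be chosen with support inside that of $P_0$.

**6.1. The support.** If $s_0=\min S>0$, every realisation of $P$ has an atom of mass at least $s_0$. Such distributions form a weakly closed set, by tightness and the portmanteau theorem. This completes part (i) of the Proposition.

Suppose next that the posterior is consistent at $\sum_{i=1}^Kp_i\delta(z_i)$. Integrate a bounded continuous function, zero at the $z_i$ and positive elsewhere, against $\widehat P$. This gives $\mathrm E_nU\to0$, and consistency then gives $W_i\to p_i$ for each $i$. The weight of the first cluster in the order lies between $(1-U)V_1$ and $V_1$, where $V_1\in S$. As $S$ is closed, some $p_i$ is in $S$. Thus (3.4) is necessary. Note that it implies $1/k\in S$ for all $k$, and hence $0\in S$.

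**6.2. The lower limit.** Assume (3.4), and assume consistency at $p\delta(z)+(1-p)P_0$ for one fixed $z$ and all $p\in(0,1)$. We show that (3.2) follows. This will also complete part (iii) of the Proposition.

The data consist of $m$ copies of $z$ and $\ell$ singletons, a configuration written $(m,1^\ell)$. Sorting the orders by the number $j$ of singletons that come after $z$ gives
$$F(m,\ell)=\frac{Y(m,1^\ell)}{Y(1^\ell)}=\sum_{j=0}^\ell q(m+j,m)\prod_{L=j+1}^\ell\frac{v_{L+m}}{v_L}. \tag{6.1}$$
We first show that
$$\log F(m,\ell)=o(\ell)\qquad\text{whenever }\ell\to\infty,\ m/\ell\to x\in(0,\infty). \tag{6.2}$$

The posterior mean of $P\{z\}$ is
$$\mu(m,\ell)=\frac{Z(m+1,1^\ell)}{Z(m,1^\ell)}=\frac{m+1}{m+\ell+1}\,\frac{F(m+1,\ell)}{F(m,\ell)}.$$
The rest of $\widehat P$ is a combination of $P_0$ and the empirical distribution of the singletons, which tends to $P_0$. Hence $\mu(m,\ell)\to p$ along almost every sample path. Along such a path $\ell$ visits every positive integer, and $m/\ell\to p/(1-p)$.

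By the Cauchy–Schwarz inequality, $\mu(m,\ell)$ is nondecreasing in $m$. Comparison with paths for neighbouring values of $p$ therefore shows that $\mu(m,\ell)\to x/(1+x)$ whenever $m/\ell\to x\in(0,\infty)$. Consequently $F(m+1,\ell)/F(m,\ell)\to1$, uniformly for $m/\ell$ in compact subsets of $(0,\infty)$. Thus $\log F(m,\ell)-\log F(m',\ell)=o(\ell)$ when $m/\ell$ and $m'/\ell$ stay in such a set.

For $m'=\ell$, Lemma 1 and $\frac12\in S$ give $F(m',\ell)\ge q(2\ell,\ell)\ge e^{-o(\ell)}$. For $m'=\lceil\eta\ell\rceil$, (2.4) gives $F(m',\ell)\le(\ell+1)\binom{m'+\ell}{m'}$, whose exponential rate vanishes as $\eta\to0$. This proves (6.2).

Now fix $k$, take $\ell=(k+1)m$, and keep only the term $j=km$ in (6.1). Its factor $q$ is $e^{-o(m)}$, since $1/(k+1)\in S$. By (6.2) and (2.4),
$$e^{o(m)}\ge\prod_{L=km+1}^{(k+1)m}\frac{v_{L+m}}{v_L}\ge\Bigl\{\frac{k+2}{k+1}(1-M_{0,km})(1-\beta_{km})^m\Bigr\}^m.$$
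As $\beta_N$ decreases to zero, this implies
$$\liminf N\beta_N\ge k\log\frac{k+2}{k+1}.$$
Letting $k\to\infty$ proves (3.2).

**6.3. Gaps in the support.** Keep the assumptions of Section 6.2, so that (3.2) and (6.2) hold, and suppose some $p\in(0,1)$ lies outside $S$. We show that $\alpha_n\to0$.

Put $x=p/(1-p)$ and $m=\lfloor x\ell\rfloor$. Take any $0<\eta<\min(1,x/2)$ so small that $[x/(1+x),\,x/(1+x-\eta)]$ misses $S$. By (4.1) and (2.4), any product of factors $v_{L+m}/v_L$ with distinct $L\le\ell$ is at most $e^{o(\ell)}$. Lemma 1 then shows that the terms of (6.1) with $j\ge(1-\eta)\ell$ are exponentially small.

By (6.2), some term with $j<(1-\eta)\ell$ is at least $e^{-o(\ell)}$. Removing its factor $q$ and its factors with $L\le(1-\eta)\ell$ leaves
$$\prod_{(1-\eta)\ell<L\le\ell}v_{L+m}/v_L\ge e^{-o(\ell)}.$$
So $v_{L+m}/v_L\ge1-o(1)$ for some $L$ in this range.

With $r=\lfloor\eta\ell\rfloor$ we have $L\le\ell\le\ell+r\le L+m$ for large $\ell$. By (4.1), both $v_\ell/v_L$ and $v_{L+m}/v_{\ell+r}$ are at most $1+o(1)$. Therefore, using (2.4),
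$$1-o(1)\le v_{\ell+r}/v_\ell\le(1+\eta)\exp(-r\beta_{\ell+r}).$$
This and the monotonicity of $\beta_N$ give $\limsup N\beta_N\le1+\eta$. Since $\eta$ can be arbitrarily small, $\alpha_n\to0$.

**6.4. The upper limit.** The remaining obstruction is that values observed twice can take the mass which belongs to values observed once.

**Lemma 5.** *For any $H$ and any sample of size $n$, let $d$ be the number of clusters of size two, and let $T$ be the posterior mean of the total weight of the singletons. Then*
$$T\le\frac2{(d+1)\beta_n}.$$

*Proof.* Let $W$ be the weight of one singleton, and let $D'$ denote all the other clusters. By (2.1),
$$\mathrm E_nW^2/\mathrm E_nW=Z(3,D')/Z(2,D').$$
This is the posterior mean weight of a cluster of size two for the data $(2,D')$. Those data have $d+1$ exchangeable clusters of size two, so the ratio is at most $1/(d+1)$. Summing over singletons gives $\mathrm E_n\sum W_i^2\le T/(d+1)$.

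In the other direction, fix $\sigma$ and let $y_1,y_2,\ldots$ be the conditional mean weights of the singletons, in their order. The break of the $i$th singleton has mean at least $\beta_n$. It is independent of the length of stick left just before it, and that length is at least the total weight of this and all later singletons. Hence $y_i\ge\beta_n\sum_{j\ge i}y_j$, and
$$\sum_iy_i^2\ge\tfrac12\beta_n\Bigl(\sum_iy_i\Bigr)^2.$$
Two applications of Jensen's inequality give $\mathrm E_n\sum W_i^2\ge\frac12\beta_nT^2$. Comparing the two bounds proves the lemma. ∎

Suppose (3.3) fails. Choose increasing sample sizes $n_t$ with $n_t\beta_{n_t}\ge4^t$, for $t\ge2$. Choose a continuous $f$ with values in $[0,1]$, equal to 1 on a ball $A$ with $P_0(A)>0$, and with $P_0\{f>0\}<\frac14$.

Let $P_{\rm true}$ have continuous part $\frac12P_0(\cdot\mid A)$. For each $t\ge2$, let it spread mass $2^{-t}$ evenly over $k_t=\lfloor2^{-t}n_t\rfloor$ points of $\{f=0\}$, all these points being distinct. Then $\int f\,dP_{\rm true}=\frac12$.

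Each point of group $t$ has probability $(1+o(1))/n_t$. In a sample of size $n_t$, a given one of them is seen exactly twice with probability tending to $1/(2e)$. For two given points the joint probability tends to $1/(2e)^2$. By Chebyshev's inequality, $d\ge k_t/6$ with probability tending to 1.

Since $k_t\beta_{n_t}\ge2^t-1$, Lemma 5 gives $T\to_p0$ along these sample sizes. All observations with $f>0$ are singletons, so
$$\int f\,d\widehat P\le T+\tfrac14=\tfrac14+o_p(1).$$
The posterior is inconsistent. Together with Sections 6.1–6.3, this completes the proof of Theorem 1. ∎

## 7. Posterior variance and credibility intervals

We now return to atom-free true distributions and determine the posterior spread. Let $\theta=\int g\,dP$, $\theta_0=\int g\,dP_0$ and $\bar g_n=n^{-1}\sum_ig(X_i)$. The posterior mean is $\widehat\theta=w_n\theta_0+(1-w_n)\bar g_n$, by Hjort (2000, (5.5)).

**Theorem 2.** *Suppose $\alpha_n\to a\in[0,\infty)$ and that $P_{\rm true}$ is atom-free. Let $g$ be square integrable under $P_0$ and $P_{\rm true}$, with variance $\omega^2>0$ under the latter. Then, almost surely,*
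$$n\,\mathrm{Var}(\theta\mid{\rm data})\to\kappa(a)\omega^2,\qquad n^{1/2}(\theta-\widehat\theta)\mid{\rm data}\ \to_d\ \mathrm N(0,\kappa(a)\omega^2),$$
*where*
$$\kappa(a)=\frac{a^2+a+1}{2a+1}=1+\frac{a(a-1)}{2a+1}.$$

*Proof.* Since $N\beta_N\to a+1$, the sequence $M_{1,N}$ is regularly varying with index $-a-1$. The differences $M_{i+1,N}=M_{i,N}-M_{i,N+1}$ are monotone in $N$. The monotone density theorem therefore gives $M_{i+1,N}\sim(a+i)M_{i,N}/N$ for $i\ge1$, by induction.

Write $\delta_N=\psi(N+1,1)\sim M_{1,N}$, and let $D_N$ be the weight of the observation with tail sum $N$. Independence of the blocks and (2.3) give
$$\mathrm E_nD_N^r=\frac{\psi(N+r,1+r)}{\psi(N,1)}\prod_{i=0}^{r-1}\frac{\delta_{n+i}}{\delta_{N+i}}. \tag{7.1}$$
The part depending on $N$ is regularly varying with index $ra$. By Karamata's theorem,
$$\mathrm E_n\sum_{N=1}^nD_N^r\sim\frac{(a+1)\cdots(a+r)}{ra+1}\,n^{1-r}. \tag{7.2}$$

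For $N'<N$, the same calculation gives
$$\frac{\mathrm E_nD_N^2D_{N'}^2}{\mathrm E_nD_N^2\,\mathrm E_nD_{N'}^2}=\frac{\psi(N+4,3)\,\psi(N,1)}{\psi(N+2,3)\,\psi(N+2,1)}\cdot\frac{\delta_{n+2}\delta_{n+3}}{\delta_n\delta_{n+1}}\cdot\frac{\delta_N\delta_{N+1}}{\delta_{N+2}\delta_{N+3}}.$$
This is bounded, and tends to 1 as $N\to\infty$, uniformly in $n\ge N$. Moreover $n\mathrm E_nD_N^2\to0$ for fixed $N$. With (7.2) for $r=2$ and $r=4$, it follows that the posterior variance of $n\sum D_N^2$ tends to zero, and that $n\max D_N^2\to0$ in posterior probability. Since $\mathrm E_nU=w_n\to0$, we obtain
$$n\sum_i(W_i-\bar W)^2=n\sum_ND_N^2-(1-U)^2\to\frac{(a+1)(a+2)}{2a+1}-1=\kappa(a), \tag{7.3}$$
in posterior mean square, where $\bar W$ is the average weight.

With $a_i=g(X_i)-\bar g_n$, decompose
$$\theta-\widehat\theta=\sum_iW_ia_i+(U-w_n)(\theta_0-\bar g_n)+{\sum_j}'\gamma_j\{g(\xi_j)-\theta_0\},$$
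the last sum running over unoccupied breaks. The posterior probability that two further observations share one new value is
$$\mathrm E_n{\sum_j}'\gamma_j^2=\frac{Z(2,1^n)}{Z(1^n)}=\frac{w_n(1-w_{n+1})}{n+1}.$$
Also $\mathrm E_nU^2=w_nw_{n+1}+\mathrm E_n\sum_j'\gamma_j^2$. By (2.4), the posterior variance of $U$ is thus at most $2w_n/(n+1)$. The last two terms of the decomposition therefore have second moments $o(1/n)$.

By exchangeability, the first term has mean zero and variance
$$\frac{\sum_ia_i^2}{n-1}\,\mathrm E_n\sum_i(W_i-\bar W)^2.$$
With (7.3) this proves the variance statement.

For normality we use Hájek's (1961) permutation limit theorem, in the following form (van der Vaart and Wellner, 1996, Lemma 3.6.15). Let the numbers $a_i$ sum to zero, with $n^{-1}\sum a_i^2\to\omega^2>0$ and
$$\lim_{C\to\infty}\limsup_n n^{-1}\sum_i a_i^2I\{|a_i|>C\}=0.$$
Let $G_1,\ldots,G_n$ be exchangeable for each $n$, with $\sum(G_i-\bar G)^2\to_p\kappa>0$ and $\max|G_i-\bar G|\to_p0$. Then $\sum a_iG_i\to_d\mathrm N(0,\kappa\omega^2)$. The conditions on the $a_i$ hold almost surely by the law of large numbers, and those on $G_i=n^{1/2}W_i$ were verified above. ∎

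For $a>\frac12$ we have $n^{1/2}w_n\to0$. An equal-tailed credibility interval of level $2\Phi(z)-1$ then has limiting frequentist coverage $2\Phi(z\,\kappa(a)^{1/2})-1$. This is below the nominal level for $\frac12<a<1$, above it for $a>1$, and correct for $a=1$.

**Remark.** These conclusions differ from three statements in Hjort (2000, Section 7): that no condition on $H$ is needed at atom-free distributions, that the posterior variance decreases at the rate $w_n$, and that credibility and confidence intervals agree whenever $a>\frac12$. The first two rest on formula (6.7) there. Comparison with (7.1) for $r=2$ shows that the $j$th term of that formula lacks a factor $1/\delta_{j-1}$. The third holds for the centres of the intervals, but for their lengths only when $a=1$.

## 8. Concluding remarks

**8.1. Mixed distributions are the difficult ones.** For $H$ with full support, purely discrete and purely continuous true distributions are always recovered. Failure requires both parts to be present, and arises from how the posterior divides mass between them. One atom is enough to expose a violation of (3.2). When (3.2) holds, infinitely many atoms are needed to expose a violation of (3.3). In particular, forgetting the prior very quickly is not always an advantage.

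**8.2. Remaining questions.** Theorem 1 characterises the priors which are consistent everywhere. For a prior failing the criterion, we have not described the exact set of mixed distributions at which it fails. Nor have we extended Theorem 2 to true distributions with atoms. The results of Franssen and van der Vaart (2022) for the Pitman–Yor process suggest that a bias term involving the number of observed atoms may then appear.
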